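\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Yang-Baxter maps from multi-field lattice equations:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short proof is given of the result of Papageorgiou and Tongas that consistent
multi-field equations on quad-graphs, in particular those of Adler and Yamilov,
reduce to Yang-Baxter maps. The general statement is proved without Lie theory.
The consistency of the particular equations is proved without Lax matrices, from
the fact that a M\"obius transformation is determined by three of its values.
\end{abstract}

\section{Introduction}

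Drinfeld \cite{drin} proposed to solve the Yang-Baxter (YB) equation by maps
between sets. Veselov \cite{ves} studied these solutions as dynamical systems
and named them YB maps. In the version with parameters, one asks for maps
$R(a,b):X\times X\to X\times X$ such that
\begin{equation}
R^{(2,3)}(b,c)\,R^{(1,3)}(a,c)\,R^{(1,2)}(a,b)=
R^{(1,2)}(a,b)\,R^{(1,3)}(a,c)\,R^{(2,3)}(b,c)\,, \label{eq:YB}
\end{equation}
where the superscripts name the two factors of $X^3$ on which $R$ acts.

The kinship of (\ref{eq:YB}) with the three-dimensional consistency of lattice
equations was noted by Adler, Bobenko and Suris \cite{ABS}. Papageorgiou, Tongas
and Veselov \cite{PTV} turned it into a construction based on symmetry groups,
which Papageorgiou and Tongas \cite{PT} developed for several fields. The result
of \cite{PT} has a general and a concrete part.
\begin{itemize}
\item[(A)] For a consistent two-field system with a two-parameter symmetry
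group, the map relating the invariants on the edges of a plaquette is a YB map
\cite[Proposition 4.1]{PT}.
\item[(B)] The maps obtained from symmetry invariants of five systems of Adler
and Yamilov \cite{AY}, and of Adler's vector Schr\"odinger system \cite{Adler},
are unitary YB maps \cite[sections 4--7]{PT}.
\end{itemize}

In \cite{PT}, statement (A) is read off a picture of the cube after a count of
group orbits. Later treatments use the quotient by a regular group action
\cite{PT2} or a quasigroup structure on the fields, as in the work of Shibukawa
\cite{Shib} and of Kouloukas and Papageorgiou \cite{KP2}. Statement (B) also needs
the consistency of the six systems, which carries most of the difficulty and is
not proved in \cite{PT}. The usual ways to establish such a property are direct
substitution, or finding a Lax matrix, verifying the zero curvature equation and
showing that triple products factorize uniquely \cite{ves,KP1,PT2}. For scalar
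equations there is also the argument of Adler and Suris \cite{AS}, which starts
from a three-leg form.

Here we prove (A) and (B) without invoking any earlier result. The formal step in
(A), which transfers a braid relation from vertices to edges, is not new: it
underlies \cite{PTV,PT} and is written as a conjugation in \cite{Shib}. What we
add is that it needs no group or quasigroup, only a remark on ranks. The larger
simplification is in (B). The two ways around the cube give two M\"obius functions
of one variable, and we exhibit three points where they agree.

Section \ref{sec2} fixes the notation and lists the equations, whose consistency
is proved in section \ref{sec3}. Section \ref{sec4} proves (A) and is independent
of section \ref{sec3}. Sections \ref{sec5} and \ref{sec6} complete the proof of (B),
and section \ref{sec7} contains closing comments.

\section{Two-field quad-graph equations as flips of a path}
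\label{sec2}

Let $f_0,f_1,f_2$ be the values of the fields along two consecutive edges of a
plaquette, with lattice parameters $a,b$. A lattice system determines the value
$\wt f_1$ at the fourth vertex, and so defines a birational {\em flip}
\[
(f_0,f_1,f_2;\,a,b)\ \mapsto\ (f_0,\wt f_1,f_2;\,b,a)\,.
\]
In \cite{PT} our $f_0,f_1,f_2,\wt f_1,a,b$ are called
$f_{(1)},f,f_{(2)},f_{(1,2)},\beta_1,\beta_2$. A path $(f_0,f_1,f_2,f_3;\,a,b,c)$
joining opposite vertices of a cube has two flips, $\B_1$ at $f_1$ and $\B_2$ at
$f_2$. As in \cite[section 3]{PT}, three-dimensional consistency means that
\begin{equation}
\B_1\,\B_2\,\B_1=\B_2\,\B_1\,\B_2\,. \label{eq:braid}
\end{equation}
Identities between rational maps are understood at generic points throughout.

The systems $\E_1,\ldots,\E_5$ of Adler and Yamilov have $f_k=(u_k,v_k)$ and
\begin{equation}
\wt u_1=E(u_1,u_0,v_2;a,b)\,,\qquad \wt v_1=E(v_1,v_2,u_0;b,a)\,, \label{eq:flip}
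\end{equation}
where $\wt\xi=E(\xi,\eta,\zeta;a,b)$ is given by
\begin{align*}
\E_1:&\quad \wt\xi=\xi+(a-b)\,\frac{\eta}{1-\eta\zeta}\,,\\
\E_2:&\quad \wt\xi-\eta=(\xi-\eta)\,\frac{a+\eta\zeta}{b+\eta\zeta}\,,\\
\E_3:&\quad \wt\xi+\zeta=(\xi+\zeta)\,\frac{\eta+\zeta-b}{\eta+\zeta-a}\,,\\
\E_4:&\quad \wt\xi=\xi+\Big(\frac1a-\frac1b\Big)\,
 \frac{ab\,(\xi+\zeta)(\eta-\xi)-\epsilon}{b\,(\xi+\zeta)+a\,(\eta-\xi)}\,,\\
\E_5:&\quad \wt\xi=\frac{(a-b)\,\eta\zeta+\xi\,(\gamma_b\,\eta+\gamma_a\,\zeta)}
 {(a-b)\,\xi+\gamma_a\,\eta+\gamma_b\,\zeta}\,.
\end{align*}
Here $\epsilon,\delta$ are constants, and in $\E_5$ each parameter $a$ comes with
a root $\gamma_a$ of $\gamma_a^2=a^2+\delta$. Each flip is an involution, and it is
the identity when the two parameters coincide. This is visible above for
$\E_1,\E_2,\E_3$, and in (\ref{eq:Q4}), (\ref{eq:Q5}) below for $\E_4,\E_5$.

\section{The braid relation by interpolation at three points}
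\label{sec3}

We prove (\ref{eq:braid}) for the five systems. For a function $F$ of the path
write $\wt F=F\circ\B_1$. Thus the tilde replaces $f_1$ by $\wt f_1$ and exchanges
$a$ with $b$. Applying $\B_2$ and then $\B_1$ puts at vertex $1$ the value
$(U,V)$, where
\begin{equation}
v^*=E(v_2,v_3,u_1;c,b)\,,\quad U=E(u_1,u_0,v^*;a,c)\,,\quad
V=E(v_1,v^*,u_0;c,a)\,. \label{eq:UV}
\end{equation}
Since $\B_2$ does not change vertex $1$, the right side of (\ref{eq:braid}) leaves
$(U,V)$ there, while the left side leaves $(\wt U,\wt V)$. Reversing the path and
exchanging $u$ with $v$ interchanges $\B_1$ and $\B_2$, so agreement at vertex $1$
implies agreement at vertex $2$. It therefore suffices to show that
\begin{equation}
U=\wt U\,,\qquad V=\wt V\,. \label{eq:goal}
\end{equation}

\subsection{Systems $\E_1$, $\E_2$ and $\E_3$}
\label{sec31}

Take $c$ as the variable. A flip with equal parameters does nothing, so $(U,V)$
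equals $f_1$ at $c=a$ and $\wt f_1$ at $c=b$. The tilde, being an involution, turns
each of these statements into the other one for $(\wt U,\wt V)$. Hence
\begin{equation}
(U,V)=(\wt U,\wt V)\qquad\mbox{at $c=a$ and at $c=b$.} \label{eq:two}
\end{equation}
The third point is $c=\infty$. In each of the following formulae, which spell out
(\ref{eq:UV}), the first quantity is affine in $c$. So $U$ is a M\"obius function
of $c$, and its value $U_\infty$ at infinity is a ratio of leading coefficients.

For $\E_1$ we have
\[
v^*=v_2+\frac{(c-b)\,v_3}{1-u_1v_3}\,,\qquad
U=u_1+\frac{(a-c)\,u_0}{1-u_0v^*}\,,\qquad U_\infty=\frac1{v_3}\,.
\]
For $\E_2$, with $k=(b+u_0v_2)/(u_1-u_0)$,
\begin{gather*}
v^*=v_3+(v_2-v_3)\,\frac{c+u_1v_3}{b+u_1v_3}\,,\qquad
U=u_0+(u_1-u_0)\,\frac{a+u_0v^*}{c+u_0v^*}\,,\\
U_\infty=u_0+\frac{u_0\,(v_2-v_3)}{k+v_3}\,.
\end{gather*}
For $\E_3$, with $k=(u_1+v_2)/(u_0-u_1-a)$,
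\begin{gather*}
s:=\frac1{u_1+v^*}=\frac{u_1+v_3-c}{(u_1+v_2)(u_1+v_3-b)}\,,\qquad
U=u_1+\frac{a-c}{1+(u_0-u_1-a)\,s}\,,\\
U_\infty=u_1+k\,(u_1+v_3-b)=k\,(u_0+v_3-a-b)-v_2\,.
\end{gather*}
By (\ref{eq:flip}) the tilde multiplies the numerator and the denominator of $k$
by the same factor, namely
\[
m=\frac{a+u_0v_2}{b+u_0v_2}\quad(\E_2)\,,\qquad
m=\frac{u_0+v_2-b}{u_0+v_2-a}\quad(\E_3)\,.
\]
So in all three cases $U_\infty$ is unchanged by the tilde. The M\"obius functions
$U$ and $\wt U$ agree at $a,b,\infty$, and thus $U=\wt U$.

To pass to $V$, let $H(u_0,u_1,v_1,a)$ be, respectively,
\[
u_1+a\,u_0+u_0^2\,v_1\,,\qquad (u_1-u_0)(a+u_0v_1)\,,\qquad (u_0-u_1-a)(u_0+v_1)\,.
\]
Then $\wt H=H$: in the first case the three increments cancel, and in the other two
the factors are multiplied by $m$ and $1/m$. The flip $\B_2$ does not touch the
arguments of $H$. Hence $H(u_0,U,V,c)=H(u_0,\wt U,\wt V,c)$. Since $U=\wt U$ and $H$
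has degree one in its third argument, $V=\wt V$.

\subsection{Systems $\E_4$ and $\E_5$}
\label{sec32}

We assume $\epsilon,\delta\neq0$, since the remaining cases follow by continuity.
After clearing denominators, $\wt\xi=E(\xi,\eta,\zeta;a,b)$ reads
$Q_{ab}(\eta,\xi,\wt\xi,-\zeta)=0$, where $Q_{ab}(w,w_a,w_b,w_{ab})$ is
\begin{align}
\E_4:&\quad a\,(w-w_a)(w_b-w_{ab})-b\,(w-w_b)(w_a-w_{ab})
 +\epsilon\,(1/a-1/b)\,, \label{eq:Q4}\\
\E_5:&\quad (a-b)(w\,w_{ab}+w_aw_b)+\gamma_a(w\,w_b+w_aw_{ab})
 -\gamma_b(w\,w_a+w_bw_{ab})\,. \label{eq:Q5}
\end{align}
The equation $Q_{ab}=0$ is unchanged by the symmetries of the square (parameters
move with their edges) and by negating all four values. So the two equations
(\ref{eq:flip}) are copies of one scalar equation:
\begin{equation}
Q_{ab}(u_0,u_1,\wt u_1,-v_2)=0\,,\qquad Q_{ab}(u_0,-v_1,-\wt v_1,-v_2)=0\,.
\label{eq:lift}
\end{equation}
Note that $E$ is a nonconstant M\"obius function of $\xi$, and also of $\zeta$,
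when its other arguments are generic.

\medskip\noindent{\em Two common points.} Define commuting maps $\sigma_a$ by
\[
\sigma_aw=w+\frac{\kappa}{a}\,,\quad \kappa^2=-\epsilon\quad(\E_4)\,,\qquad
\sigma_aw=\frac{\kappa-a}{\gamma_a}\,w\,,\quad \kappa^2=-\delta\quad(\E_5)\,.
\]
Changing the sign of $\kappa$ replaces each $\sigma_a$ by its inverse. For either
sign,
\begin{equation}
Q_{ab}(w,\sigma_aw,\sigma_bw,w_{ab})=0\qquad\mbox{for all $w$, $w_{ab}$.}
\label{eq:sing}
\end{equation}
Indeed, (\ref{eq:Q4}) becomes $(\kappa^2+\epsilon)(1/a-1/b)$, and (\ref{eq:Q5})
becomes a combination of $w\,w_{ab}$ and $w_aw_b$ with coefficients
$(a-b)+(\pm\kappa-a)-(\pm\kappa-b)$.

Put values $w,w_a,\ldots,w_{abc}$ on the vertices of a cube. Given $w$ and
$w_{ab}$, the equation $Q_{ab}=0$ defines a M\"obius transformation
$M_{ab}:w_a\mapsto w_b$. Define $M_{bc}$ and $M_{ac}$ likewise. Identity
(\ref{eq:sing}), used at the corners $w$ and $w_{ab}$, gives
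\begin{equation}
M_{ab}(\sigma_a^{\pm1}w)=\sigma_b^{\pm1}w\,,\qquad
M_{ab}(\sigma_bw_{ab})=\sigma_aw_{ab}\,. \label{eq:pts}
\end{equation}
In particular, both sides of
\begin{equation}
M_{bc}\,M_{ab}=M_{ac} \label{eq:hex}
\end{equation}
send the two points $\sigma_a^{\pm1}w$ to $\sigma_c^{\pm1}w$. So (\ref{eq:hex})
holds as soon as it holds at one more point.

\medskip\noindent{\em Three solutions on the cube.} Fix a generic solution
$(w,w_a,w_b,w_{ab})$ on the bottom face. Let $z=\sigma_c^{-1}w_{ab}$ and set
\[
w_{abc}=z\,,\qquad w_{ac}=\sigma_bz\,,\qquad w_{bc}=\sigma_az\,.
\]
The equations on the three faces at $w_{abc}$ hold by (\ref{eq:sing}), whatever
$w_c$ is. By (\ref{eq:pts}),
\[
\sigma_b\sigma_cz\ \stackrel{M_{ab}}{\longmapsto}\ \sigma_a\sigma_cz\
\stackrel{M_{bc}}{\longmapsto}\ \sigma_a\sigma_bz\,,\qquad
\sigma_b\sigma_cz\ \stackrel{M_{ac}}{\longmapsto}\ \sigma_a\sigma_bz\,.
\]
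Hence (\ref{eq:hex}) holds, and $w_c=M_{ac}(w_a)$ completes a solution on all six
faces. We may change the sign of $\kappa$ in this construction. By reflection in
the direction $b$, we may also let $w_{ac}$ play the role of $w_{abc}$. So the given
bottom face extends to a solution on the cube for each of the three distinct values
\begin{equation}
w_{abc}=\sigma_c^{-1}w_{ab}\,,\qquad \sigma_cw_{ab}\,,\qquad
\sigma_b\sigma_c^{-1}w_a\,. \label{eq:three}
\end{equation}

\medskip\noindent{\em Interpolation.} Take the bottom face
$(u_0,u_1,\wt u_1,-v_2)$ and regard $w_{abc}=-v_3$ as the variable. Each side face
has a generic bottom edge, so it relates its two top values by a M\"obius
bijection. Going from $w_{abc}$ to $w_c$ in the two possible ways gives, by
(\ref{eq:UV}) and (\ref{eq:lift}),
\[
w_{abc}\mapsto w_{ac}=-v^*\mapsto U\,,\qquad
w_{abc}\mapsto w_{bc}=-\wt{v^*}\mapsto\wt U\,.
\]
These two M\"obius maps agree at the three points (\ref{eq:three}), so $U=\wt U$
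identically. For generic $v_3$ this says that (\ref{eq:hex}) holds at the point
$u_1$. It therefore holds everywhere, and at the point $-v_1$ it reads $\wt V=V$,
by (\ref{eq:lift}).

\medskip
This establishes (\ref{eq:goal}) in all cases, and we have proved the following.

\begin{prop} \label{prop:braid}
The systems $\E_1,\ldots,\E_5$ satisfy the braid relation (\ref{eq:braid}), for
all values of $\epsilon$ and $\delta$.
\end{prop}

\begin{rem}
Up to reparametrization, (\ref{eq:Q4}) is the equation $Q1$ of \cite{ABS} and
(\ref{eq:Q5}) is the homogeneous case of $Q3$. Systems of the shape (\ref{eq:lift})
are the lifts of \cite{PT2}. The solutions (\ref{eq:sing}) are the singular
solutions of \cite{ABS2}, see also \cite{AJ}. The first formula in (\ref{eq:pts}) is
the part of the three-leg form \cite{ABS,AS} that we retain. Neither the leg along
the diagonal nor the tetrahedron equation has to be computed.
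\end{rem}

\section{Edge invariants and the Yang-Baxter relation}
\label{sec4}

Consider any consistent system, and a vector-valued function $I$ of the two ends
of an edge. On a plaquette put
\begin{equation}
x=I(f_0,f_1)\,,\quad y=I(f_1,f_2)\,,\quad p=I(\wt f_1,f_2)\,,\quad
q=I(f_0,\wt f_1)\,. \label{eq:edge}
\end{equation}
We say that $R(a,b)$ {\em relates} these quantities if the components of $x,y$ are
functionally independent and $R(a,b)(x,y)=(p,q)$ on solutions of the system. This is
the situation of (A). There $I=(I^1,I^2)$ consists of invariants of the symmetry
group, and $R$ is defined by solving the relations among $x,y,p,q$ uniquely for
$p,q$, with $x,y$ free. The group will play no further role.

Let $\pi$ send a path $(f_0,f_1,f_2,f_3)$ to the values $(x,y,z)$ of $I$ on its
three edges, each carrying its parameter. Put $S(x,y)=(q,p)$, and let $S_1$, $S_2$
act as $S$ on the first two and on the last two entries of a triple. Then
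(\ref{eq:edge}) says that $S_k\,\pi=\pi\,\B_k$, so
\begin{equation}
S_1S_2S_1\,\pi=\pi\,\B_1\B_2\B_1=\pi\,\B_2\B_1\B_2=S_2S_1S_2\,\pi\,.
\label{eq:descent}
\end{equation}
The maps $S_1S_2S_1$ and $S_2S_1S_2$ are the two sides of (\ref{eq:YB}), each
followed by reversal of the triple. So (\ref{eq:YB}) holds on the image of $\pi$.
It holds identically if this image contains an open set, and for that it is enough
that the components of $dx,dy,dz$ be independent.

If the Jacobian of $I$ in one of its two arguments has full row rank, they are
independent by block triangularity. Otherwise, when $I$ has two components, both
Jacobians have rank at most one. The plane spanned by $dx^1,dx^2$ is then spanned by
one form in $df_0$ and one form in $df_1$, and similarly for the other two edges.
The two forms at vertex $1$ are independent because $x,y$ are. The same holds at
vertex $2$, by shifting the path. Forms at different vertices involve different
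variables, so all six are independent. We have proved the following theorem, whose
first case contains (A).

\begin{thm} \label{thm:main}
Let $R(a,b)$ relate the quantities (\ref{eq:edge}) for a three-dimensionally
consistent lattice system. Suppose either that $I$ has two components, or that its
Jacobian in one of its arguments has full row rank. Then $R(a,b)$ satisfies the YB
relation (\ref{eq:YB}).
\end{thm}

If the flips are involutions, then also $S_1^2\,\pi=\pi\,\B_1^2=\pi$. Hence
$S^2={\rm id}$, which is the unitarity relation $R^{(2,1)}(b,a)\,R(a,b)={\rm id}$.

\begin{rem}
The proof is the same if $I$ and $R$ are analytic rather than rational:
(\ref{eq:YB}) holds on an open set and persists under analytic continuation. Local
symmetry groups, and those depending on the lattice site, are therefore covered.
\end{rem}

\section{The YB maps of the systems $\E_1,\ldots,\E_5$}
\label{sec5}

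The symmetries and invariants used in \cite{PT} are collected in table \ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lll} \hline
System & Image of $(u,v)$ & $I(f_0,f_1)$ \\ \hline
$\E_1$, $\E_2$ & $(\lambda u,\ v/\lambda)$ & $(u_1/u_0,\ u_0v_1)$ \\
$\E_3$, $\E_4$ & $(u+\mu,\ v-\mu)$ & $(u_1-u_0,\ u_0+v_1)$ \\
$\E_4$ with $\epsilon=0$, $\E_5$ & $(\lambda u,\ \lambda v)$ & $(u_1/u_0,\ v_1/u_0)$ \\
$\E_4$ with $\epsilon=0$ & $(\lambda u+\mu,\ \lambda v-\mu)$ &
$\Big(\dfrac{u_1-u_0}{u_0+v_1},\ \dfrac{v_1-v_0}{u_0+v_1}\Big)$ \\[2mm] \hline
\end{tabular}
\caption{Symmetry groups and edge invariants.} \label{tab}
\end{table}

In every row $f_1\mapsto I(f_0,f_1)$ is birational. So $(f_0,x,y)$ are coordinates
on paths with two edges, and $p,q$ are rational functions of them. The group moves
$f_0$ and fixes $x,y,p,q$. In the first three rows it takes $u_0$ to any generic
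value, while $v_0$ occurs nowhere. In the last row it takes $f_0$ to any generic
value. Hence $(p,q)$ depends on $(x,y)$ alone, and this dependence is the map $R$
written out in \cite{PT}. For example, setting $u_0=1$ in $\E_1$ gives
\[
p=(y^1/P,\ y^2P)\,,\qquad q=\big(x^1P,\ x^2+y^2(1-P)\big)\,,\qquad
P=1+\frac{a-b}{x^1-y^2}\,.
\]
The second choice of variables in \cite{PT}, such as $I=(v_1/v_0,\ u_0v_1)$, is
treated in the same way from the other end of the path. By Proposition
\ref{prop:braid} and section \ref{sec4}, all these maps are unitary YB maps.

\section{The vector Schr\"odinger system}
\label{sec6}

This is the system $\E_1$ with $u_k,v_k\in\mathbb{C}^n$ and with $\eta\zeta$ read
as $\eta\cdot\zeta=\sum_i\eta^i\zeta^i$. The reduction to (\ref{eq:goal}) and
statement (\ref{eq:two}) are unchanged. Formulae (\ref{eq:UV}) become
\[
v^*=v_2+\frac{(c-b)\,v_3}{1-u_1\cdot v_3}\,,\qquad U=u_1-t\,u_0\,,\qquad
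V=v_1+t\,v^*\,,\qquad t=\frac{c-a}{1-u_0\cdot v^*}\,.
\]
Here $t$ is a M\"obius function of $c$, with
$t_\infty=(u_1\cdot v_3-1)/(u_0\cdot v_3)$. So $U_\infty$ is the point where the line
$u_1+\mathbb{C}u_0$ meets the hyperplane $\{u:u\cdot v_3=1\}$. The tilde preserves
both, and therefore $U=\wt U$. In particular $t$ and $\wt t$ have the same pole. Both
$V$ and $\wt V$ equal $-c\,v_3/(u_0\cdot v_3)+O(1)$ at infinity. Thus each component
of $V-\wt V$ has at most one simple pole on the Riemann sphere. It has two zeros by
(\ref{eq:two}), so it vanishes, and the system is consistent.

The invariants in \cite{PT} are $I=(u_1^i/u_0^i,\ u_0^iv_1^i)_{i=1}^n$, for the group
$(u^i,v^i)\mapsto(\lambda_iu^i,v^i/\lambda_i)$. As in the first row of table
\ref{tab}, the map $f_1\mapsto I$ is birational and $(p,q)$ depends on $(x,y)$ alone.
The second case of Theorem \ref{thm:main} applies, and the resulting map is a unitary
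YB map. This completes the proof of (B).

\section{Conclusions and perspectives}
\label{sec7}

In the construction of \cite{PT} the symmetry group is needed only to produce the map
$R$. Once $R$ exists, the YB relation is the identity (\ref{eq:descent}), and the
two-parameter, one-parameter and vector cases fall under one theorem. The theorem
also applies to $I=(u_0,v_1)$, which involves no symmetry. This recovers the YB
maps attached to two-field systems in \cite{PT2}.

The consistency of each system came from three coincidences of M\"obius maps, found
either at special values of a lattice parameter or at singular solutions. For the
equations $Q2$ and $Q4$ of \cite{ABS} the maps $\sigma_a^{\pm1}$ become the two
branches of a correspondence. We expect section \ref{sec32} to extend to their
lifts after uniformization, but we have not carried this out.

\end{document}
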